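# Partially metric association schemes with a given multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Dam, Koolen and Park classified the partially metric symmetric association schemes with a multiplicity three. Apart from complete 4-partite graphs, there are finitely many. We prove finiteness for every multiplicity $m\ge3$, with an effective bound. For $m=4$ we show that the graph of the scheme is complete 5-partite or covers one of thirteen explicit graphs. We also show that there are finitely many primitive symmetric schemes with a multiplicity $m\ge 2$ if and only if $m$ is odd.

## 1. Introduction

All association schemes are finite and symmetric. A scheme is *partially metric* with graph $\Gamma$ if $\Gamma$ is a connected relation and either $\Gamma$ is complete or its distance-two graph is also a relation. A *multiplicity* is the rank of a primitive idempotent. An idempotent is *faithful* if its columns are distinct.

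### Known results

* Godsil [G] proved that, apart from complete multipartite graphs, only finitely many distance-regular graphs have a given multiplicity $m\ge3$. Martin and Williford [MW] proved finiteness for $Q$-polynomial schemes with given first multiplicity $m_1\ge3$.
* For partially metric schemes, Cámara, van Dam, Koolen and Park [CDKP] extended Godsil's bound on the *valency*. This does not bound the number of points.
* Van Dam, Koolen and Park [DKP] settled $m=3$. The graph is a Platonic solid, a regular complete 4-partite graph, the Möbius–Kantor graph, the Nauru graph, the Foster graph F048A, or the bipartite double of the dodecahedron.
* For $m=4$, Zhao [Z] treated the $Q$-polynomial schemes with $m_1=4$ that are partially metric with respect to the nearest-neighbour relation, and found six non-complete graphs. The first idempotent of such a scheme is faithful.
* Bannai and Bannai [BB] proved that $K_4$ is the only primitive scheme with a multiplicity three. Bannai and Zhao [BZ] studied faithful idempotents of rank three.

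To our knowledge, finiteness for partially metric schemes was not known for any $m\ge4$.

### New results

Constants implied by $O(\cdot)$ are absolute and effectively computable, and $\exp^{(j)}$ is the $j$-fold iterated exponential.

**Theorem A.** *Let $m\ge3$. A partially metric scheme with a multiplicity $m$, whose graph is not complete $(m+1)$-partite, has at most $\exp^{(6)}(O(m^2\log m))$ points. In particular, there are only finitely many such schemes.*

**Theorem B.** *Let a partially metric scheme with graph $\Gamma$ have a primitive idempotent $E$ of rank four, with eigenvalue $\theta$ for $\Gamma$. If $E$ is faithful, then $(\Gamma,\theta)$ is in the following table, and every entry occurs.*

| valency | graph (eigenvalue $\theta$) |
|---|---|
| 3 | $K_{3,3}$ $(0)$; Petersen $(-2)$; Möbius–Kantor $(\pm\sqrt3)$; dodecahedron $(0)$; Desargues $(2)$; F048A $(\pm\sqrt6)$ |
| 4 | $K_5$ $(-1)$; $K_3\square K_3$ $(1,-2)$; $K_{5,5}$ minus a perfect matching $(1)$; 4-cube $(\pm2)$; line graph of the Desargues graph $(3)$ |
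| 6 | $K_{2,2,2,2}$ $(0)$; Johnson graph $J(5,2)$ $(1)$ |

*If $E$ is not faithful, then $\Gamma$ is complete 5-partite or covers a graph of the table with the same $\theta$.*

By Theorem A only finitely many covers occur. We do not enumerate them.

**Theorem C.** *Let $m\ge2$. There are only finitely many primitive schemes with a multiplicity $m$ if and only if $m$ is odd.*

Theorem C shows that "partially metric" cannot be dropped from Theorem A. The analogue of Theorem A for 2-walk-regular graphs is false, by the non-commutative examples of [DKP, §6].

Section 3 shows that a faithful idempotent forces an abelian automorphism group with boundedly many orbits. Section 4 shows that a large graph with such a periodic structure cannot be partially metric. Section 5, which is independent of Sections 3 and 4, proves Theorem B.

## 2. Preliminaries

Let $X$ be the point set, $n=|X|$, and $\mathcal A$ the Bose–Mesner algebra. An idempotent $E\in\mathcal A$ of rank $m>0$ gives unit vectors $\hat x\in\mathbb R^m$ with Gram matrix $\frac nmE$. They satisfy
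$$\sum_{x\in X}\hat x\hat x^{\mathsf T}=\tfrac nm I.\tag{1}$$

Let $\Gamma$ be a connected relation with valency $k$ and adjacency matrix $A$. Write $B(x,r)$ for its balls. Suppose $AE=\theta E$ with $\theta\ne\pm k$; the inequality is automatic if $m\geq 2$. Put $c=\theta/k$ and $s=\sqrt{1-c^2}$. For $y\sim x$ write
$$\hat y=c\hat x+s\,e_{xy}.$$
The *tangent vectors* $e_{xy}$ at $x$ are unit vectors orthogonal to $\hat x$, with sum zero.

For $x,y\in X$, the multiset $\{\langle e_{xx'},\hat y\rangle:x'\sim x\}$ depends only on the relation containing $(x,y)$. Since relations are symmetric,
$$\sum_{x'\sim x}\langle e_{xx'},\hat y\rangle^j=\sum_{y'\sim y}\langle e_{yy'},\hat x\rangle^j\qquad(j\ge1).\tag{2}$$
The same symmetry underlies Yamazaki's lemma [Y, Lemma 2.8].

Suppose the scheme is partially metric and $\Gamma$ is not complete. Let $a$ be the number of triangles on an edge, and $b=k-1-a\ge1$. For distinct neighbours $y,z$ of $x$,
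$$\langle e_{xy},e_{xz}\rangle=\begin{cases}\alpha:=c/(1+c)&\text{if }y\sim z,\\ \gamma:=-(1+a\alpha)/b&\text{otherwise.}\end{cases}\tag{3}$$

The regular complete $t$-partite graph with parts of size $q$ has nontrivial multiplicities $t-1$ and, if $q>1$, $t(q-1)$. So if it has a multiplicity $m\ge3$, then $t=m+1$ or $n\le2m$. For other graphs we use the following reduction.

**Lemma 2.1.** *Suppose the scheme is partially metric, $\Gamma$ is not complete multipartite, and $E$ is primitive of rank $m\ge3$. Then $3\le k\le m^2$. The fibres of $x\mapsto\hat x$ carry a partially metric quotient scheme, with graph $\Delta$, on which $E$ induces a faithful primitive idempotent of rank $m$. The map $\Gamma\to\Delta$ is a covering, and the matching between two adjacent fibres preserves all relations inside the fibres.*

*Proof.* Connected regular graphs of valency at most two have multiplicities at most two, so $k\ge3$.

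If $\gamma=1$, then $a>0$, and two neighbours of $x$ are non-adjacent exactly when they have the same image. So $\Gamma$ is locally complete multipartite and contains triangles. It is then complete multipartite [BCN, §1.1], a contradiction. Thus the tangent vectors at $x$ are distinct. They have at most two mutual distances, so $k\le(m-1)(m+2)/2$ by [DGS]. This is the valency bound of [G, CDKP].

The equivalence $\hat x=\hat y$ is a union of relations. It therefore gives a quotient scheme, to which $E$ descends [BCN, §2.4]. Its matrix commutes with $A$. Hence the number of neighbours of $x$ in the fibre of $y$ equals the number of neighbours of $y$ in the fibre of $x$, and so depends only on the two fibres. This number is at most one, and is zero for equal fibres. Thus we have a covering.

A pair at distance two in $\Delta$ lifts to a pair at distance two in $\Gamma$, so the quotient is partially metric. Finally, a relation inside the fibres has a block diagonal matrix that commutes with $A$. This says that the matchings preserve it. ∎

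## 3. A Jordan-type theorem

This section does not assume that the scheme is partially metric.

**Proposition 3.1.** *Suppose a scheme has a connected relation $\Gamma$ of valency $k\ge2$ and a faithful primitive idempotent $E$ of rank $m\ge2$. Then $\operatorname{Aut}\Gamma$ has a semiregular abelian subgroup $H$ with at most $\exp(k^{O(m^2)})$ orbits. If $m$ is odd, then $n\le\exp(k^{O(m^2)})$.*

*Proof.* Put $r=m^2+1$, $K=k^{6r+1}$, $\delta=(2K)^{-K}$ and $\varepsilon=\delta/3$.

**Step 1: separation.** Let $\omega_i$ be the value of $\langle\hat x,\hat y\rangle$ on the relation $R_i$, and let $k_i$ be its valency. Then $k_i\omega_i$ is an eigenvalue of $R_i$, and hence an algebraic integer.

Consider the product of the numbers $k_i(1-\omega_i)$ over the nontrivial relations at $\Gamma$-distance at most $6r$. By faithfulness it is a nonzero algebraic integer, so some Galois conjugate has absolute value at least one. A Galois conjugate of $E$ is again faithful and primitive of rank $m$. We may therefore assume that the product is at least one.

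There are at most $K$ factors, each at most $2K$, and $k_i\le K$. Hence $1-\omega_i\ge\delta$ for each of these relations, and so
$$0<\operatorname{dist}(x,y)\le6r\ \Longrightarrow\ |\hat x-\hat y|\ge\delta.\tag{4}$$
From now on identify $x$ with $\hat x$.

**Step 2: every ball $B(x,m^2)$ spans $\mathbb R^m$.** The column space $V$ of the entrywise square $E\circ E$ consists of the restrictions to $X$ of quadratic forms. It has dimension at most $m^2$, and it is $A$-invariant because $E\circ E\in\mathcal A$. Since $\Gamma$ is connected, some polynomial in $A$ of degree less than $m^2$ maps each function in $V$ to its mean. For $\xi\ne0$, the function $y\mapsto\langle\xi,y\rangle^2$ has positive mean. So it cannot vanish on $B(x,m^2)$.

**Step 3: close pairs give automorphisms.** Call $x,x'$ *close* if $|x-x'|\le\varepsilon$. Let $(x,x')$ be a close pair, in the relation $R$, and let $y\in B(x,3r)$. By commutativity there is a $y'$ such that $(y,y')\in R$ and $(x',y')$ is in the same relation as $(x,y)$. By (4), $y'$ is the only vertex of $B(x',3r)$ that is close to $y$. Write $y'=t_{xx'}(y)$.

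If $y,z\in B(x,r)$, then $t_{yy'}(z)$ lies in $B(x',3r)$ and is close to $z$. Hence
$$t_{yy'}(z)=t_{xx'}(z).\tag{5}$$
So $t_{xx'}$ preserves relations, and thus inner products, on $B(x,r)$. By Step 2 it agrees there with a unique $h_{xx'}\in O(m)$.

If $y\sim x$, then (5) shows that $h_{yy'}$ and $h_{xx'}$ agree on $B(y,m^2)$, so they are equal. By connectedness, $h=h_{xx'}$ is an automorphism of $\Gamma$ with $(y,hy)\in R$ for every $y\in X$.

**Step 4: the group.** Let $H\le O(m)$ be generated by all $h_{xx'}$ with $|x-x'|\le\varepsilon/m$. It is finite, since it permutes $X$. By (1), each generator satisfies $\|h-I\|^2\le\varepsilon^2/m<1/4$ in the Frobenius norm. Elements of a finite unitary group at distance less than $1/2$ from $I$ commute. This is Frobenius's lemma from the classical proof of Jordan's theorem [I, Ch. 14]. So $H$ is abelian.

The orbits of $H$ are the components of the graph defined by $|x-x'|\le\varepsilon/m$. Points in different orbits are more than $\varepsilon/m$ apart. By comparing volumes, the number of orbits is at most $(1+2m/\varepsilon)^m\le\exp(k^{O(m^2)})$.

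A product $g$ of at most $m$ generators moves every vertex by at most $\varepsilon$. By the uniqueness in Step 3, $g=h_{x,gx}$, so $\langle y,gy\rangle$ does not depend on $y\in X$. The linear span of $H$ has dimension at most $m$, because $H$ is simultaneously diagonalizable over $\mathbb C$. It is therefore spanned by products of at most $m$ generators. Thus $\langle y,gy\rangle$ is independent of $y$ for every $g\in H$. In particular, $H$ is semiregular.

**Step 5: odd $m$.** The orbit equivalence of $H$ is a union of relations. So the matrix $\Pi$ that averages over orbits is an idempotent of $\mathcal A$, and $\Pi E\in\{0,E\}$.

If $m$ is odd, the abelian group $H$ preserves a real line. Its generators are near $I$, so it fixes that line pointwise. Hence the orbit sums in $\mathbb R^m$ are not all zero, and $\Pi E=E$. Faithfulness now forces all orbits to be single points. ∎

**Proof of Theorem C.** In a primitive scheme, a primitive idempotent of rank $m\ge2$ is faithful. Choose a relation $\Gamma$ that realizes the least distance $\rho$ between distinct vectors $\hat x$. It is connected. The neighbours of a point are at distance $\rho$ from it and at least $\rho$ from each other, so $k\le3^m$. For odd $m$, Proposition 3.1 gives $n\le\exp^{(2)}(O(m^3))$.

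For even $m$, take any of the infinitely many primes $p\equiv1\pmod m$. The subgroup of order $m$ of $\mathbb F_p^\times$ contains $-1$. Its cyclotomic scheme is symmetric and primitive, and all its nontrivial multiplicities equal $m$. ∎

## 4. Proof of Theorem A

A *central fibration* of $\Gamma$ is a partition of $X$ into *fibres*, together with maps $\sigma_1,\dots,\sigma_k:X\to X$, satisfying (F1)–(F3) below. A *word* is a composition of the $\sigma_i$. A word $w$ is *closed at* a fibre $F$ if $wF=F$.

* **(F1)** $\sigma_1x,\dots,\sigma_kx$ are the $k$ neighbours of $x$.
* **(F2)** Each $\sigma_i$ maps each fibre bijectively onto a fibre. The inverse of this bijection is a restriction of some $\sigma_j$.
* **(F3)** If $w$ is closed at $F$, then $M_{wx,wy}=M_{xy}$ for all $x,y\in F$ and every polynomial $M$ in $A$.

**Proposition 4.1.** *If the graph of a partially metric scheme has valency $k\ge3$ and a central fibration with $N$ fibres, then $n\le\exp(k^{O(N)})$.*

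We may assume that $\Gamma$ is not complete. We show that it has both a spectral gap and polynomial growth.

Fix a fibre $F$ and a point $x\in F$. For each fibre $u$, choose a word $w_u$ of length less than $N$ with $w_uF=u$, taking $w_F$ empty. By (F2) there is a word $\bar w_u$ of the same length that inverts $w_u$ on $F$. Put
$$w_{u,i}=\bar w_{\sigma_iu}\,\sigma_i\,w_u .$$
This word is closed at $F$ and has length less than $2N$. A word of length $\ell$ that is closed at $F$ acts on $F$ as a product of $\ell$ words $w_{u,i}$.

The next proof is a quantitative use of the idea of harmonic realizations of periodic graphs.

**Lemma 4.2.** *Every eigenvalue $\theta\ne k$ of $\Gamma$ satisfies $1-\theta/k\ge(kN)^{-O(1)}$.*

*Proof.* We may assume $\theta\ge0$. Use the notation of Section 2 for the projection onto the whole $\theta$-eigenspace, which is a polynomial in $A$. Then $s^2/2\le1-c\le s^2$.

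Put $e_i(y)=e_{y,\sigma_iy}$. Write $\xi\approx\eta$ if $|\xi-\eta|\le(kN)^{O(1)}s$. Call a word *short* if its length is at most $6N$. We have
$$(\widehat{\sigma_iy}-\hat y)/s=e_i(y)-\tfrac{1-c}{s}\,\hat y\approx e_i(y),\tag{6}$$
and this vector has norm at most $2$.

**Step 1.** *If $y,z$ lie in one fibre and $\operatorname{dist}(y,z)=O(N)$, then $e_i(y)\approx e_i(z)$.*

For a word $w$ put $D(w)=\widehat{wy}-\widehat{wz}$. By (F2) and (F3), $|D(w)|^2$ depends only on the fibre $u$ containing $wy$. Call it $g(u)$. Taking $w$ of length less than $N$ shows that $g(u)=O(N^2s^2)$. Since $\sum_iD(\sigma_iw)=kc\,D(w)$,
$$s^2\sum_i|e_i(wy)-e_i(wz)|^2=\sum_i|D(\sigma_iw)-cD(w)|^2=\sum_ig(\sigma_iu)-kc^2g(u).$$
Sum this over all fibres $u$, choosing one word for each, and the empty word for the fibre of $y$. Every fibre occurs $k$ times as some $\sigma_iu$, so the right sides add up to $ks^2\sum_ug(u)$. Hence $|e_i(y)-e_i(z)|^2=O(kN^3s^2)$.

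**Step 2: additivity.** Put $\pi(w)=(\widehat{wx}-\hat x)/s$. For short $w$ its norm is $O(N)$. Let $w,w'$ be short, with $w$ closed at $F$. Follow $w'$ from $x$ and from $wx$. Corresponding vertices of the two walks satisfy the hypothesis of Step 1. Summing (6) along the walks gives
$$\pi(w'w)\approx\pi(w')+\pi(w).\tag{7}$$

**Step 3: a cubic form nearly vanishes.** Define the symmetric trilinear form
$$\tau(\xi,\eta,\zeta)=\sum_i\langle e_i(x),\xi\rangle\langle e_i(x),\eta\rangle\langle e_i(x),\zeta\rangle,$$
and write $\tau(\xi)=\tau(\xi,\xi,\xi)$. Let $w$ be short and closed at $F$, and put $y=wx$. Recall that $e_i(x)\perp\hat x$ and $e_i(y)\perp\hat y$. So (2) with $j=3$, followed by Step 1, gives
$$\tau(\pi(w))=-\sum_i\langle e_i(y),\pi(w)\rangle^3\approx-\tau(\pi(w)).$$
Thus $\tau(\pi(w))\approx0$.

Call the $kN$ vectors $\pi(w_{u,i})$ *periods*. By (7), $\tau(\xi)\approx0$ whenever $\xi$ is a sum of at most three periods. By polarization,
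$$\tau(\xi,\eta,\zeta)\approx0\quad\text{for all periods }\xi,\eta,\zeta.\tag{8}$$

**Step 4: the periods nearly span $e_1(x)$.** Put $f_u=\pi(w_u)$, so that $f_F=0$. By (6) and (7),
$$\pi(w_{u,i})\approx f_u-f_{\sigma_iu}+e_i(w_ux).\tag{9}$$
The tangent vectors at a vertex sum to zero, so
$$\sum_i(f_u-f_{\sigma_iu})\approx\sum_i\pi(w_{u,i}).$$
The left side is $(Lf)_u$, where $L$ is the Laplacian of the connected multigraph on the fibres.

If a real function $\phi$ on the fibres has $\phi_F=0$, then $\phi_u^2\le N\phi^{\mathsf T}L\phi$, by Cauchy–Schwarz along a path. So $L$, with the row and column of $F$ deleted, has an inverse of norm at most $N^2$. Therefore each $f_u$ is, up to $\approx$, a linear combination of periods with coefficients of size at most $(kN)^{O(1)}$. By (9) with $u=F$, so is $e_1(x)$. Now (8) gives $\tau(e_1(x))\approx0$.

**Step 5: evaluation.** By (3), and since $\alpha\approx1/2$,
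$$\tau(e_1(x))=1+a\alpha^3-\frac{(1+a\alpha)^3}{b^2}\approx\frac{(a+8)b^2-(a+2)^3}{8b^2}.$$
If the numerator were zero, then $(a+8)(a+2)=(a+5)^2-9$ would be a square. This forces $a=0$, $b=1$ and $k=2$. So the numerator is a nonzero integer. Hence $1/(8k^2)\le(kN)^{O(1)}s$, which proves the lemma. ∎

The next proof adapts the collecting argument of Dietzmann's lemma in group theory.

**Lemma 4.3.** *$|B(x,r)|\le N(r+N)^t$ for all $r\ge0$, where $t=k^{2N+1}$.*

*Proof.* Let $\Sigma=\{g_1,g_2,\dots\}$ be the set of permutations of $F$ induced by closed words of length at most $2N$. It contains the identity, and $|\Sigma|\le t$. For $y\in F$ we have $\Sigma y=F\cap B(y,2N)$.

By (F3), the elements of $\Sigma$ preserve $\Gamma$-distances between points of $F$. Hence $g_j^{-1}g_ig_jy\in\Sigma y$. That is, $g_ig_jy=g_jg_ly$ for some $l$ depending on $i,j,y$.

Every point of $F\cap B(x,r)$ can be written as $g_{i_1}\cdots g_{i_r}x$. Choose $(i_1,\dots,i_r)$ lexicographically least. The exchange rule shows that $i_1\le\dots\le i_r$. So $|F\cap B(x,r)|\le(r+1)^t$. Finally, $\bar w_u$ maps $u\cap B(x,r)$ injectively into $F\cap B(x,r+N-1)$. ∎

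**Proof of Proposition 4.1.** Let $\theta_1$ be the second largest eigenvalue of $\Gamma$, and put $\lambda=1-\theta_1/k$. By the Rayleigh quotient, at least $k\lambda|Y|/2$ edges leave any set $Y$ with $|Y|\le n/2$. So at least $\lambda|Y|/2$ vertices outside $Y$ have a neighbour in $Y$.

Let $r$ be least with $|B(x,r)|>n/2$. Then
$$(1+\lambda/2)^r\le|B(x,r)|\le N(r+N)^t.$$
By Lemma 4.2 this forces $r\le k^{O(N)}$. Hence $n<2N(r+N)^t\le\exp(k^{O(N)})$. ∎

**Proof of Theorem A.** By Section 2 we may assume that $\Gamma$ is not complete multipartite. Let $\Delta$ be as in Lemma 2.1, so that $3\le k\le m^2$. By Proposition 3.1, $\Delta$ has a semiregular abelian automorphism group $H$ with at most $\exp^{(2)}(O(m^2\log m))$ orbits.

Choose one vertex $y$ in each orbit, name its neighbours $\sigma_1y,\dots,\sigma_ky$, and put $\sigma_i(hy)=h\sigma_iy$. With the orbits as fibres, (F1) and (F2) hold. Words commute with $H$, and $H$ is abelian. So a word closed at an orbit acts on it as an element of $H$, which gives (F3). By Proposition 4.1, $\Delta$ has at most $\exp^{(4)}(O(m^2\log m))$ vertices.

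Now number the edges at each vertex of $\Delta$ and lift this numbering to $\Gamma$. By the last assertion of Lemma 2.1, this gives a central fibration of $\Gamma$ whose fibres are those of the covering. A second application of Proposition 4.1 gives $n\le\exp^{(6)}(O(m^2\log m))$. ∎

## 5. Proof of Theorem B

A regular complete multipartite graph with a multiplicity four is 5-partite, $K_{3,3}$ or $K_{2,2,2,2}$. In the last two cases $E$ is faithful. By Lemma 2.1, it remains to treat faithful $E$.

Except for the Möbius–Kantor graph, F048A and the line graph of the Desargues graph, the graphs in the table are distance-regular. Their standard spectra and cosine sequences [BCN] show that the listed eigenvalues give faithful idempotents of rank four. The three exceptions are dealt with below.

Identify $x$ with $\hat x\in\mathbb R^4$. If $\Gamma$ is complete it is $K_5$, so assume that it is not. The *star* of $x$ consists of its centre $x$ and the neighbours of $x$. We repeatedly use the following consequence of connectedness: if given parameters determine one star up to congruence, and determine how to pass from a star to the neighbouring stars, then they determine $\Gamma$.

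### 5.1 Local structure

As in [Z], we begin with the tangent vectors at a vertex. They are $k\ge3$ distinct points of $\mathbb R^3$ with at most two mutual distances, so $k\le6$ by [Cr]. If $a=0$ they form a regular simplex, so $k\in\{3,4\}$.

If $a>0$, a local graph is one of $2K_2$, $C_4$, $C_5$, $3K_2$, $2K_3$, $C_6$, $K_{3,3}$, the triangular prism, or $K_{2,2,2}$.

The local graphs $C_4$, $C_5$ and $K_{2,2,2}$ give the octahedron, the icosahedron and $K_{2,2,2,2}$ [BCN, §1.1]. The octahedron has no eigenspace of dimension at least four. For the icosahedron, $E$ would split the five-dimensional eigenspace and leave an idempotent of rank one with eigenvalue $-1$. This is impossible, since rank one forces the eigenvalue $\pm k$.

Consider the other local graphs on six vertices, with adjacency matrix $A'$. On the orthogonal complement of the all-one vector, the Gram matrix of the tangent vectors acts as $(1-\gamma)I+(\alpha-\gamma)A'$. It has nullity at least two there. So $1-\gamma+(\alpha-\gamma)\mu=0$ for an eigenvalue $\mu$ of $A'$ that is repeated on this complement. Since $\alpha,\gamma\ne1$, we have $\mu\ne0,-1$. This excludes $2K_3$ and $K_{3,3}$. With (3), the remaining possibilities are as follows.

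* For $C_6$: $\mu=1$, $\alpha=-5/7$ and $\theta=-5/2$. This is not an algebraic integer.
* For the prism: $\mu=-2$, $\alpha=1/7$ and $\theta=1$. For an edge $uv$, the vertex $u$ and the three common neighbours of $u,v$ determine the equilateral prism formed by the neighbours of $v$. So $\Gamma$ is unique, and is $J(5,2)$.
* For $3K_2$: $\mu=1$, $\alpha=-1$, $\gamma=0$ and $c=-1/2$.

Four cases are left.

* **I.** $k=3$ and $a=0$. Put $p=2$.
* **II.** $k=4$ and $a=0$. Put $p=3$.
* **III.** $\Gamma$ is locally $tK_2$ with $t\in\{2,3\}$, and $c=-1/2$. Put $p=2t-2$.
* **IV.** $\Gamma$ is locally $2K_2$, and $c\ne-1/2$.

### 5.2 Twists

Assume Case I, II or III, and orient $\mathbb R^4$. Let $uv$ be an edge. The ordered pair $(u,v)$ orients the plane $\{u,v\}^\perp$.

The neighbours of $u$ outside $\operatorname{span}(u,v)$ all have the same projection onto that span. Their projections onto $\{u,v\}^\perp$ form a regular $p$-gon centred at $0$, of a fixed radius $\rho>0$. (A 2-gon is an antipodal pair.) The same holds for $v$.

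The *twist* $\varphi\in\mathbb R/\frac{2\pi}p\mathbb Z$ of the edge is the angle that rotates the polygon of $u$ to that of $v$. It is unchanged when $u$ and $v$ are exchanged, and a reflection of $\mathbb R^4$ negates it. The star of $u$ and the twist determine the star of $v$.

**Lemma 5.1.** *All edges have the same twist up to sign. In Cases I and II all twists are equal.*

*Proof.* Put $\tau_u=\sum_{x\sim u}x^{\otimes p}$. Then
$$W(u,y):=\langle\tau_u,\tau_y\rangle=\sum_{x\sim u,\ z\sim y}\langle x,z\rangle^p$$
depends only on the relation containing $(u,y)$. For an edge, summing over the two polygons gives $W=\text{const}+p^22^{1-p}\rho^{2p}\cos p\varphi$. This proves the first claim.

For the second claim we may assume $\sin p\varphi\ne0$. Let $u,y$ be distinct neighbours of $v$, and let $\nu$ be a unit normal to $\operatorname{span}(u,v,y)$. The reflection in $\nu^\perp$ preserves the star of $v$. Take orthonormal bases $(f_1,\nu)$ of $\{u,v\}^\perp$ and $(f_2,\nu)$ of $\{v,y\}^\perp$. Then $\beta:=\langle f_1,f_2\rangle=\pm1/p$.

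Summing over the polygon of $u$ shows that the part of $\tau_u$ that is odd under the reflection is
$$\pm p\,2^{1-p}\rho^p\sin(p\varphi)\,\operatorname{Im}(f_1+i\nu)^{\otimes p}.$$
The same holds for $\tau_y$, with $f_2$. Moreover
$$\big\langle\operatorname{Im}(f_1+i\nu)^{\otimes p},\ \operatorname{Im}(f_2+i\nu)^{\otimes p}\big\rangle=\tfrac12\big((\beta+1)^p-(\beta-1)^p\big)\ne0.$$

Reflecting only the star of $u$ negates the twist of $uv$ and the odd part of $\tau_u$. So $W(u,y)$ takes two different values according as the twists of $uv$ and $vy$ are equal or opposite. But all such pairs $(u,y)$ lie in one relation. The three or more edges at a vertex cannot have pairwise opposite twists, so all twists are equal. ∎

A *frame* is a positively oriented orthonormal basis $(v,e,f,\nu)$. Put $C=\cos\varphi$ and $S=\sin\varphi$. Let $T$ be the matrix, acting on the right of frames, of the operation
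$$(v,e,f,\nu)\mapsto(cv+se,\ -sv+ce,\ Cf+S\nu,\ -Sf+C\nu).$$

### 5.3 Case I

The following computation extends [DKP, Lemma 4.1], which corresponds to twist zero.

The star of $x$ spans a hyperplane; let $\nu_x$ be a unit normal. Then
$$\sum_{x'\sim x}\langle e_{xx'},y\rangle^2=\tfrac32\big(1-\langle x,y\rangle^2-\langle\nu_x,y\rangle^2\big).$$
So $\langle\nu_x,y\rangle^2$ depends only on the relation containing $(x,y)$, and equals $\langle\nu_y,x\rangle^2$. Also $S\ne0$, since otherwise $X$ would lie in a hyperplane.

Let $x_0,\dots,x_\ell$ be a non-backtracking walk. Start with a frame $(x_0,e_{x_0x_1},f,\nu_{x_0})$. Let $R_\epsilon$ rotate the second and third vectors through $\epsilon\pi/3$. Following the walk multiplies the frame by
$$M=TR_{\epsilon_1}T\cdots R_{\epsilon_{\ell-1}}T,\qquad\epsilon_j=\pm1,$$
and every sign sequence occurs. The final frame has first vector $x_\ell$ and last vector $\pm\nu_{x_\ell}$. Hence $|M_{14}|=|M_{41}|$.

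With $D=\operatorname{diag}(1,-1,1,-1)$, the reversed sign sequence has matrix $DM^{\mathsf T}D$. Therefore
$$|M_{14}|\text{ is unchanged when the sign sequence is reversed.}\tag{10}$$

Write the first row of $M$ as $(P_\ell,\ sQ_\ell,\ \sqrt3\,sU_\ell,\ \sqrt3\,sSV_\ell)$, so that $P_\ell=\langle x_0,x_\ell\rangle$. Multiplication by $R_\epsilon T$ acts by
$$(P,Q,U,V)\mapsto(cP+s^2Q',\ cQ'-P,\ CU'+S^2V,\ CV-U'),$$
where $Q'=(Q+3\epsilon U)/2$ and $U'=(U-\epsilon Q)/2$. The value for $\ell=1$ is $(c,-1,0,0)$.

Negating all signs only negates $U$ and $V$, so take $\epsilon_1=1$. Then
$$(P_2,Q_2,U_2,V_2)=\tfrac12(3c^2-1,\ -3c,\ C,\ -1),$$
$$4P_3=9c^3-5c+3\epsilon_2s^2C,\qquad 4Q_3=2-9c^2+3\epsilon_2cC,$$
$$4U_3=3C^2-2+3\epsilon_2cC,\qquad 4V_3=-3(C+\epsilon_2c),$$
$$-8V_4=9C^2-2+9\epsilon_2cC-\epsilon_3(2-9c^2+3\epsilon_2cC).$$
The sequences $(1,1,-1)$ and $(1,-1,-1)$ are reverses of each other up to negation. They give $-8V_4=9(C^2-c^2)\pm12cC$. So (10) yields
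$$cC(C^2-c^2)=0.$$

**Subcase $|C|=|c|\ne0$.** Changing $\varphi$ by $\pi$ and reversing the orientation if necessary, assume $(C,S)=(c,s)$. The complex structure defined on a frame by $Jv=\nu$, $Je=-f$ commutes with $T$ and with all rotations of the $(e,f)$-plane. So there is one complex structure $J$ on $\mathbb R^4$ with $\nu_x=\pm Jx$ for all $x$.

View $\mathbb R^4$ as $\mathbb C^2$ and consider the Hopf map $h(x)=xx^*-I/2$. Its values lie in the three-dimensional space of traceless Hermitian matrices. Their Gram matrix has entries $\langle x,y\rangle^2+\langle\nu_x,y\rangle^2-\frac12$, so it belongs to $\mathcal A$.

The tangent vectors at $x$ lie in the complex line orthogonal to $x$ and sum to zero. Hence
$$\sum_{y\sim x}h(y)=\theta'h(x),\qquad\theta'=3(c^2-s^2)=\tfrac23\theta^2-3\ne\pm3.$$
So the scheme has a primitive idempotent of rank at most three with eigenvalue $\theta'$. By (3), every nonzero idempotent with eigenvalue other than $\pm3$ has rank at least three.

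We can thus apply [DKP, Proposition 4.2 and Theorem 4.3]. They give $\theta'\in\{\pm1,\pm\sqrt5\}$, and show that $\Gamma$ is one of the cubic graphs in their list, quoted in the introduction. So $\theta^2\in\{3,6,(9\pm3\sqrt5)/2\}$. By the spectra in [DKP, §3], the only such eigenvalues are $\pm\sqrt3$ for the Möbius–Kantor graph, and $\pm\sqrt3,\pm\sqrt6$ for F048A. All have multiplicity four. Since F048A covers the Möbius–Kantor graph, its $\pm\sqrt3$-eigenspaces are not faithful.

Conversely, both graphs carry partially metric schemes [DKP, §3]. These eigenprojections are primitive, since any summand has rank at least three.

**Subcase $C=0$.** Here $8Q_4=3c(4-9c^2-2\epsilon_3)$ and $4U_4=-3\epsilon_2c$. Restoring $\epsilon_1$, we get
$$16|V_5|=3|c|\,\big|4-9c^2-2\epsilon_1\epsilon_3+2\epsilon_2\epsilon_4\big|.$$
Reversal exchanges $\epsilon_1\epsilon_3$ and $\epsilon_2\epsilon_4$. So (10) gives $c(4-9c^2)=0$.

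For later use, the recurrence with $C=0$ also gives
$$\begin{aligned}P_4&=cP_3+\tfrac18s^2(2-9c^2-6\epsilon_1\epsilon_3),\\ P_5&=P_3+\tfrac9{16}cs^2(4-9c^2-2\epsilon_1\epsilon_3-2\epsilon_2\epsilon_4),\end{aligned}\tag{11}$$
where $P_3$ is independent of the signs.

**Subcase $c=0$.** Here $4Q_4=-3\epsilon_2C$ and $8U_4=C(9C^2-8-2\epsilon_3)$. Hence
$$16|V_5|=3|C|\,\big|9C^2-4-2\epsilon_1\epsilon_3+2\epsilon_2\epsilon_4\big|,$$
and (10) gives $C(9C^2-4)=0$.

The last two subcases leave $(\theta,|C|)\in\{(0,0),(0,\frac23),(2,0),(-2,0)\}$. Each pair determines at most one graph. The four examples $K_{3,3}$, the dodecahedron, the Desargues graph and the Petersen graph account for all four pairs.

Finally, the table entries for the Möbius–Kantor graph and F048A are faithful. Indeed, their faithful quotients from Lemma 2.1 are cubic with the same eigenvalue, and we have shown that this eigenvalue determines the graph.

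### 5.4 Case II

Let $G\le SO(4)$ be the group of rotations preserving $X$ and $\Gamma$. All twists are equal, so every rotation that takes a star to a star, centre to centre, lies in $G$. Thus $G$ is vertex-transitive with stabilizer $A_4$, and $|G|=12n$.

Identify $\mathbb R^4$ with the quaternions, so that $1$ is a vertex whose tangent vectors are $(\pm\mathbf i\pm\mathbf j\pm\mathbf k)/\sqrt3$ with an even number of minus signs. Let $\Omega=\{q_1,\dots,q_4\}$ be its set of neighbours. The sum $\sum_j\langle e_{1q_j},y\rangle^3$ is a nonzero multiple of $\kappa(y)$, the product of the three imaginary coordinates of $y$. So (2) gives
$$\kappa(g1)=\kappa(g^{-1}1)\qquad(g\in G).\tag{12}$$

Each rotation has the form $y\mapsto lyr^{-1}$ with unit quaternions $l,r$. This maps $G$ onto a subgroup $\bar G\le SO(3)\times SO(3)$, with kernel $G\cap\{\pm I\}$.

The projections $G_1,G_2$ of $\bar G$ contain the tetrahedral group of the tangent vectors. So each is that group, the octahedral group containing it, or an icosahedral group. Let $K_i\trianglelefteq G_i$ be the intersection of $\bar G$ with the $i$-th factor. By Goursat's lemma, $G_1/K_1\cong G_2/K_2$.

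The quaternion $\zeta=(1+\mathbf i+\mathbf j+\mathbf k)/2$ represents an element of the tetrahedral group, and $\kappa(\zeta^{-1})=-\kappa(\zeta)\ne0$. By (12), neither $K_i$ contains this element.

*Suppose some $G_i$ is icosahedral.* Then $K_i=1$ by simplicity, and so $\bar G\cong A_5$. Since $n>5$, we get $n=10$ and $-I\in G$. The vertices are therefore $\pm1$ and the $\pm q_j$. The vertex $q_i$ is not adjacent to $-1$, to $-q_i$, or to any $q_j$. So its neighbours are $1$ and the $-q_j$ with $j\ne i$. Hence $\Gamma$ is $K_{5,5}$ minus a perfect matching. Summing the neighbours of $q_i$ gives $\theta q_i=1-\theta+q_i$, so $\theta=1$.

*Otherwise* all $l$ and $r$, and hence all vertices, lie in the binary octahedral group. Its elements with three nonzero imaginary coordinates have real part $\pm\frac12$, so $\theta=\pm2$. The neighbour set of $x=lr^{-1}$ is $x\cdot r\Omega r^{-1}$, which is $x\Omega$ or $x\Omega^{-1}$. Since $\Omega\cap\Omega^{-1}=\emptyset$, these two alternatives alternate along edges. Thus $\theta$ determines $\Gamma$, which must be the 4-cube.

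### 5.5 Case III

The tangent vectors at a vertex are $\pm d_1,\dots,\pm d_t$, with the $d_i$ orthonormal. Each edge lies in one triangle, and this triangle spans a plane.

The three twists of a triangle sum to zero and agree up to sign. So they are equal, and $3\varphi=0$. Since $p$ is prime to $3$, either all twists are $0$, or each triangle has twist $\pm2\pi/3$.

*Suppose all twists are equal.* Consider the finitely many frames $(v,e,f,\nu)$ in which $v$ is a vertex and $e,f$ are tangent vectors at $v$. This set is preserved by $T$ and by the rotation $R$ of $(e,f)$ through $\pi/2$. So
$$TR=\begin{pmatrix}c&0&s&0\\s&0&-c&0\\0&C&0&-S\\0&S&0&C\end{pmatrix}$$
has finite order. Its characteristic polynomial $z^4-(c+C)z^3+2cCz^2-\cdots$ therefore has algebraic integer coefficients. But $c=-\frac12$ and $C\in\{1,-\frac12\}$, so $c+C=\frac12$ or $2cC=\frac12$. This is a contradiction.

Hence the twists are $\pm2\pi/3$, and some two triangles through a vertex have opposite twists.

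Take any vertex $v$ with non-adjacent neighbours $u=-v/2+sd_1$ and $y=-v/2+sd_2$. Complete $(v,d_1,d_2)$ to a frame by $\nu$. The neighbours of $u$ and of $y$ outside their triangles through $v$ are, respectively,
$$\tfrac14v+s\big(-\tfrac12d_1+\cos\psi\,d_2+\sin\psi\,\nu\big),\qquad\tfrac14v+s\big(\cos\psi'\,d_1-\tfrac12d_2-\sin\psi'\,\nu\big),$$
where $\psi$ and $\psi'$ run through the representatives of the twists of $vu$ and $vy$. Two of these points coincide exactly when $\psi\equiv-\psi'\equiv\pm2\pi/3\pmod{2\pi}$. So $u$ and $y$ have a second common neighbour if and only if the two twists are opposite.

All pairs at distance two lie in one relation. Therefore any two triangles through a vertex have opposite twists. This forces $t=2$ and determines $\Gamma$. It is $K_3\square K_3$, with $\theta=-2$.

### 5.6 Case IV

Here $-1<\alpha<1$, so $-2<\theta<4$. At a vertex $x$ there is an orthonormal basis $(x,w_x,d,d')$ in which the tangent vectors of the two triangles are
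$$\lambda w_x\pm\mu d\quad\text{and}\quad-\lambda w_x\pm\mu d',\qquad\lambda^2=\tfrac{1+\alpha}2,\quad\mu^2=\tfrac{1-\alpha}2.$$
The two triangles span hyperplanes with normals $d'$ and $d$. So a triangle determines the stars of its vertices, and $\theta$ determines $\Gamma$.

If $\theta=-1$, the star of $x$ is a regular simplex, and this rule gives the same simplex at each neighbour. Then $\Gamma$ is complete, which was excluded. So $\theta\ne-1$, that is, $1+3\alpha\ne0$. Since
$$\sum_{x'\sim x}\langle e_{xx'},y\rangle^2=2\mu^2\big(1-\langle x,y\rangle^2\big)+(1+3\alpha)\langle w_x,y\rangle^2,$$
equation (2) gives
$$\langle w_x,y\rangle^2=\langle w_y,x\rangle^2.\tag{13}$$

Let $\Lambda$ be the cubic graph whose vertices are the triangles of $\Gamma$, two being adjacent when they meet. Represent a triangle by the sum $z$ of its vertices. If triangles $z,z'$ meet in $x$, then
$$z+z'=(\theta+2)x,\qquad z-z'=\pm4s\lambda w_x.$$
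So the neighbours of $z$ form an equilateral triangle with sum $(\theta-1)z$, lying in the hyperplane spanned by the triangle $z$. The normals of adjacent triangles are orthogonal. After normalizing the vectors, $\Lambda$ therefore has the geometry of Case I, with eigenvalue $\theta-1$ and $C=0$. The formulas (11) use only this geometry, so they apply to $\Lambda$ with $c$ replaced by $(\theta-1)/3$ and $s$ changed accordingly.

Take a non-backtracking walk $z_0,\dots,z_5$ in $\Lambda$ with $\epsilon_1\epsilon_3=-\epsilon_2\epsilon_4$. By (13),
$$\langle z_0-z_1,z_4+z_5\rangle^2=\langle z_0+z_1,z_5-z_4\rangle^2.$$
Equivalently,
$$\big(\langle z_0,z_5\rangle-\langle z_1,z_4\rangle\big)\big(\langle z_0,z_4\rangle-\langle z_1,z_5\rangle\big)=0.$$
By (11), the second factor is nonzero, and the first vanishes only if $\theta-1\in\{0,\pm2\}$. So $\theta=1$ or $\theta=3$. For $\theta=1$ the graph is $K_3\square K_3$.

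It remains to exhibit the example with $\theta=3$. Let $X$ consist of the 30 permutations of $(1,1,0,-1,-1)$, two being adjacent when their inner product is $3$. These vectors are the ordered pairs of disjoint 2-subsets of a 5-set, and the graph is the line graph of the Desargues graph. The group $S_5\times\{\pm1\}$ is transitive on ordered pairs at distance $0$, $1$ and $2$.

By Young's rule, the permutation module of $S_5$ is
$$[5]+2[4,1]+2[3,2]+[3,1,1]+[2,2,1].$$
Its even part is the module on the 15 edges of the Petersen graph. The line graph of the Petersen graph is distance-transitive of diameter three, so this part has four distinct constituents. By dimensions it is $[5]+[4,1]+[3,2]+[2,2,1]$. The odd part is then $[4,1]+[3,2]+[3,1,1]$.

Thus the module of $S_5\times\{\pm1\}$ is multiplicity-free, with all constituents realizable over $\mathbb R$. So the orbitals form a symmetric scheme, which is partially metric. The coordinate functions give a faithful primitive idempotent of rank four with $\theta=3$. This completes the proof of Theorem B. ∎
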